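\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Sharp bounds in Smyth's conjecture]{Sharp bounds in Smyth's conjecture and a Hasse principle for joint distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ellenberg and Hardt proved Smyth's conjecture on linear relations among Galois conjugates. They showed that, under the necessary local conditions, $\sum a_iX_i=0$ can be solved in identically distributed, finitely supported random integers. We determine how large these integers may have to be. If $H=\max|a_i|$ and $\delta=\sum|a_i|-2H>0$, there is a solution of height at most $H^2/\delta+\sum|a_i|$. For three variables this is sharp up to an absolute constant, in the whole range of $H$ and $\delta$. The construction gives a short new proof of the conjecture, and a polynomial bound for the degree of a symmetric group realizing the relation. We also prove a non-deterministic Hasse principle for all homogeneous linear systems over global fields, including those which equate joint distributions.
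\end{abstract}

\maketitle

\section{Introduction}

How large must a certificate be that $17\theta_1+19\theta_2+29\theta_3=0$ has a solution in nonzero Galois conjugates? Smyth \cite{Smy86} found the right kind of certificate. A relation $\sum_{i=1}^n a_i\theta_i=0$ occurs exactly when the system
\begin{equation}\label{eq:smyth}
a_1X_1+\dots+a_nX_n=0,\qquad X_1\eqd\cdots\eqd X_n
\end{equation}
is satisfied by a finitely supported random vector $X\in\Z^n$ which is not identically zero. Here $\eqd$ denotes equality in distribution. Once the support is fixed, \eqref{eq:smyth} imposes rational linear conditions on the probabilities, so these can be taken rational. Listing the support with multiplicities then turns $X_1,\dots,X_n$ into vectors in some $\Z^N$ which are rearrangements of one another. We obtain $N\times N$ permutation matrices $\Pi_i$ for which $\sum a_i\Pi_i$ is singular. For the relation above, Smyth's computation has $N=425$.

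We may assume that the $a_i$ are nonzero integers with no common factor. Put
\[
H=\max|a_i|,\qquad S=\sum|a_i|,\qquad \delta=S-2H .
\]
Call $a=(a_1,\dots,a_n)$ \emph{admissible} if $\delta\ge0$ and any $n-1$ of the $a_i$ have greatest common divisor $1$. Smyth proved that admissibility is necessary for \eqref{eq:smyth} to be solvable, and conjectured that it is sufficient. Hardt and Yin \cite{HY22} proved the analogue over $\F_q(t)$, and Ellenberg and Hardt \cite[Theorem 1]{EH25} proved the conjecture itself.

There are two natural measures of the size of a certificate. Let $M(a)$ be the least $M$ such that \eqref{eq:smyth} has a nonzero integer-valued solution with all $|X_i|\le M$. Let $N(a)$ be the least size of permutation matrices for which $\sum a_i\Pi_i$ is singular. The proof in \cite{EH25} shows by linear programming duality that a sufficiently large ellipsoid supports a solution, and no bound is stated there for either quantity. In the other direction, Hardt and Yin \cite[\S9]{HY22} found admissible triples of arbitrarily large height with $N(a)\ge H-1$. Their argument also gives $M(a)\ge(H-1)/2$ for these triples.

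Our first theorem makes the theorem of Ellenberg and Hardt explicit. When $\delta=0$ there is an obvious solution with entries $\pm1$, so we leave that case aside.

\begin{thm}\label{th:upper}
If $a$ is admissible and $\delta>0$, then
\[
M(a)<\frac12\Big(S+\frac1\delta\sum a_i^2\Big)\le\frac{H^2}{\delta}+S .
\]
\end{thm}

For example, $M(17,19,29)\le138$. For fixed $n$ the bound is $O(H^2/\delta)$. Over $\F_q(t)$, the solutions of \cite{HY22} have smaller height than the coefficients, so one might expect the truth to be linear in $H$. In fact the bound has the right order of magnitude.

\begin{thm}\label{th:lower}
For all real numbers $1\le\delta_0\le H_0$ there is an admissible triple $a$ with $H\asymp H_0$, $\delta\asymp\delta_0$ and
\[
M(a)\asymp H^2/\delta,
\]
the implied constants being absolute. In particular, the maximum of $M(a)$ over admissible triples of height at most $H$ has order $H^2$.
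\end{thm}

A bound on the support does not by itself give a comparable bound on $N(a)$, since the denominators in a linear program can be exponential in its size. With further work we obtain a polynomial bound, uniform in $n$.

\begin{thm}\label{th:poly}
There is an absolute constant $C$ such that $N(a)\le S^C$ for every admissible $a$.
\end{thm}

\begin{cor}
Let $a$ be admissible and $N\ge S^C$. Every Galois extension $L/\Q$ with group $\Sym_N$ contains nonzero conjugates $\theta_1,\dots,\theta_n$ with $\sum a_i\theta_i=0$.
\end{cor}

\begin{proof}
By Theorem~\ref{th:poly}, some $\sum a_ig_i$ with $g_i\in\Sym_N$ is a zero divisor in $\Q[\Sym_N]$. By the normal basis theorem it kills a nonzero $\theta\in L$. Take $\theta_i=g_i\theta$.
\end{proof}

By the examples of Hardt and Yin, Theorem~\ref{th:poly} is best possible apart from the value of $C$. We have not been able to determine the optimal exponent.

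\begin{question}
Is $N(a)\le H^{1+o(1)}$ for admissible triples?
\end{question}

\subsection{Outline of the proofs}
In Section~\ref{s:upper} we construct a real solution of \eqref{eq:smyth} whose density, restricted to the integer points, is exactly a solution again. This proves Theorem~\ref{th:upper} without using the main theorem of \cite{EH25}. In Section~\ref{s:lower} we show that, near the top of the range of a solution of height $o(H^2/\delta)$, the three variables must nearly agree. For triples on a suitable conic, congruences then force an impossible pattern of signs on their differences. Section~\ref{s:poly} rounds our solution to one with small integer weights. Sections~\ref{s:local} and~\ref{s:hasse} can be read independently of these. They prove the qualitative extension of \cite{EH25} which we describe next.

\subsection{A local-to-global principle for joint distributions}
Ellenberg and Hardt view their theorem as a Hasse principle for equations in random variables. They ask for hypotheses under which it extends to general linear systems, and what happens when joint distributions are equated \cite[\S1.2]{EH25}. Let $K$ be a global field, and let $A_e,B_e:V\to W_e$ be finitely many pairs of linear maps between finite-dimensional $K$-vector spaces. All the homogeneous linear systems in question have the form
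\begin{equation}\label{eq:system}
A_eX\eqd B_eX\qquad\text{for all }e .
\end{equation}
A \emph{solution over $K$} is a finitely supported random vector in $V$ satisfying \eqref{eq:system}. A \emph{solution over $K_v$} is a compactly supported one in $V\otimes K_v$. We call a solution \emph{nondegenerate} if its support spans the ambient space.

\begin{thm}\label{th:hasse}
The system \eqref{eq:system} has a nondegenerate solution over $K$ if and only if it has a nondegenerate solution over $K_v$ for every place $v$.
\end{thm}

The systems treated in \cite{EH25} consist of one chain $L_1\eqd\cdots\eqd L_n$ of linear forms. In characteristic zero it is assumed there that $K=\Q$ and that the forms satisfy exactly one linear relation. Our proof over function fields is theirs; the new content is in characteristic zero.

Degenerate solutions are also governed by local data. For a subspace $V'\subset V$, let $\Phi(V')$ consist of those $x\in V'$ which, for every $v$, lie in the span of the supports of the local solutions with values in $V'\otimes K_v$.

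\begin{cor}\label{co:span}
The supports of the solutions of \eqref{eq:system} over $K$ span exactly $\Phi^{\dim V}(V)$. In particular, a nonzero solution exists if and only if this space is nonzero.
\end{cor}

\begin{proof}
A global solution with values in $V'$ has values in $\Phi(V')$. The space $V'=\Phi^{\dim V}(V)$ satisfies $\Phi(V')=V'$. So at each place a mixture of finitely many local solutions is nondegenerate on $V'$, and Theorem~\ref{th:hasse} applies to $V'$.
\end{proof}

\begin{rem}
One cannot replace ``nondegenerate'' by ``nonzero'' in Theorem~\ref{th:hasse}. Speyer's example, discussed in \cite[\S1.2]{EH25}, is \eqref{eq:smyth} with coefficients $1,1,-(3+\sqrt{-7})/2$. It has nonzero solutions everywhere locally but not globally. In our terms, the complex place confines $\Phi(V)$ to the line $X_1=X_2$, and a place above $2$ then gives $\Phi^2(V)=0$.
\end{rem}

\begin{rem}
It is also asked in \cite{EH25} which elements $x=\sum x_ww$ of the group ring of a finitely generated free group become noninvertible in $K[G]$ for some finite quotient $G$. Corollary~\ref{co:span} gives a criterion. Let $B$ be a ball about the identity containing the support of $x$. In variables $(X_w)_{w\in B}$, impose $\sum x_wX_w=0$ and, for each generator $s$,
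\[
(X_w)_{w\in B\cap s^{-1}B}\eqd(X_{sw})_{w\in B\cap s^{-1}B}.
\]
Then $x$ has the stated property exactly when this system has a nonzero solution over $K$. Indeed, a solution with rational probabilities gives vectors $X_w\in K^N$ and permutation matrices with $\Pi_sX_w=X_{sw}$, and $x$ kills $X_1\neq0$ in the resulting representation. Conversely, if $x\xi=0$ with $0\ne\xi\in K[G]$, let $X_w$ be the coefficient in $w\xi$ of a uniformly random element of $G$.
\end{rem}

\section{Solutions of small height}\label{s:upper}

Multiplying a solution by a random sign makes its marginals symmetric and at most doubles $N$. After that, the signs of the $a_i$ can be changed freely. So in this section and in Section~\ref{s:poly} we assume that all $a_i>0$. We also assume that $a$ is admissible with $\delta\ge1$, which forces $n\ge3$.

Let $P\subset\R^n$ be the hyperplane $\sum a_ix_i=0$ and let $\Lambda=P\cap\Z^n$. Normalize Lebesgue measure on $P$ so that $\Lambda$ has covolume $1$. Let $P_i\subset P$ and $\Lambda_i\subset\Lambda$ be defined by $x_i=0$, and put
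\[
u_{jk}=a_ke_j-a_je_k\in\Lambda .
\]
The $u_{jk}$ span $P$, and those with $j,k\ne i$ span $P_i$. Since the $a_k$ with $k\ne i$ have no common factor, there is a vector $y_i\in\Lambda$ with $i$th coordinate $1$. The letters $U,U',U_k,U_{jk}$ denote independent uniform variables on $[-\frac12,\frac12]$.

The first lemma is an instance of the joint mixability of symmetric unimodal distributions, studied by Wang and Wang \cite{WW16}. We give a direct proof.

\begin{lem}\label{le:mix}
If $T\ge\delta^{-1}\sum a_i^2$, there is a random vector $Y\in P$ with $Y_i\eqd TU+a_iU'$ for all $i$.
\end{lem}

\begin{proof}
Let $R_1,\dots,R_n$ be independent, with $R_i$ having density $r/(2a_iT)$ on $[|T-a_i|,T+a_i]$. Then $R_iU\eqd TU+a_iU'$, because both have density
\[
y\mapsto\frac{1}{2a_iT}\big(T+a_i-\max(2|y|,|T-a_i|)\big)_+ .
\]
For every $i$,
\[
\sum_{j\ne i}a_jR_j-a_iR_i\ge T(S-2a_i)-\sum_ja_j^2\ge0 .
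\]
So the $a_iR_i$ are the side lengths of a closed polygon. Choose unit vectors $v_i\in\R^3$, measurably in $(R_1,\dots,R_n)$, with $\sum a_iR_iv_i=0$. Let $\omega$ be an independent uniform point on the sphere of radius $\frac12$ in $\R^3$. By Archimedes' theorem, $\langle v,\omega\rangle\eqd U$ for every unit vector $v$. Hence $Y_i=R_i\langle v_i,\omega\rangle$ has the required properties.
\end{proof}

The second lemma passes from real to integer solutions with no error. It rests on the partition of unity property of box splines \cite{BHR93}.

\begin{lem}\label{le:sample}
Let $Y$ be any bounded random vector in $P$, independent of the $U_{jk}$. Let $q_{jk}$ be positive integers, and put
\[
Z=Y+\sum_{j<k}q_{jk}U_{jk}u_{jk}.
\]
Then $Z$ and $Z_i$ have continuous densities $\phi$ and $\psi_i$, and
\[
\sum_{x\in\Lambda,\ x_i=m}\phi(x)=\psi_i(m)\qquad(m\in\Z).
\]
If $q$ divides every $q_{jk}$, the sum of $\phi$ over each coset of $q\Lambda$ is $q^{1-n}$. In particular $\phi|_\Lambda$ is a probability distribution.
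\end{lem}

\begin{proof}
Since $a_lu_{jk}=a_ku_{jl}-a_ju_{kl}$, our vectors still span $P$ when any one of them is omitted. So $Z-q_{jk}U_{jk}u_{jk}$ has a bounded density, and the derivative of $\phi$ along $u_{jk}$ is bounded. Thus $\phi$ can be taken Lipschitz. It has compact support, so $\psi_i$ is continuous too.

The partial sum over $j,k\ne i$ is uniformly distributed on the torus $P_i/\Lambda_i$. Indeed, a nontrivial character of this torus is nontrivial on some circle $\R u_{jk}/\Z u_{jk}$, and so has mean zero on $q_{jk}U_{jk}u_{jk}$. Use $\Lambda=\Lambda_i\oplus\Z y_i$ to identify $P/\Lambda_i$ with $(P_i/\Lambda_i)\times\R$, the torus having volume $1$. The image of $Z$ is invariant under the torus, so its density is $\psi_i(x_i)$. That density is also $\sum_{\lambda\in\Lambda_i}\phi(x+\lambda)$. Both expressions are continuous, so they agree everywhere, and we take $x=my_i$. The same argument with characters shows that $Z$ is uniform on $P/q\Lambda$, which gives the last assertions.
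\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Take $T=\delta^{-1}\sum a_i^2$, take $Y$ from Lemma~\ref{le:mix}, and apply Lemma~\ref{le:sample} with all $q_{jk}=1$. The sum $\sum U_{jk}u_{jk}$ contributes to $Z_i$ one uniform variable of width $a_k$ for each $k\ne i$, and $Y_i$ supplies the missing one:
\[
Z_i\eqd TU+a_1U_1+\dots+a_nU_n .
\]
So $\psi_i$ does not depend on $i$, and $\phi|_\Lambda$ solves \eqref{eq:smyth}. Its marginals are positive exactly at the integers $m$ with $|m|<(T+S)/2$, which include $m=1$. The second inequality of the theorem follows from $\sum a_i^2\le HS=2H^2+H\delta$.
\end{proof}

\section{Triples with no solution of small height}\label{s:lower}

In this section the coefficients are written $(a_1,a_2,a_3)=(a,b,-c)$. As in \cite{HY22}, we follow a solution along geometric progressions modulo the coefficients. We combine this with a convexity argument at the real place.

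\begin{prop}\label{pr:conic}
There is an $\epsilon>0$ with the following property. If $a,b,c$ are pairwise coprime positive integers with
\begin{equation}\label{eq:conic}
(a+b+c)^2=17ab
\end{equation}
and $0<\delta=a+b-c\le\epsilon c$, then $M(a,b,-c)\ge\epsilon c^2/\delta$.
\end{prop}

\begin{proof}
From $(a+b)^2<17ab$ we get $1/15<a/b<15$, so $a,b>c/16$. If the proposition fails, there is a sequence of such triples, with solutions of height $M$, along which
\[
\delta/c\to0,\qquad \delta M/c^2\to0 .
\]
Represent a solution by functions $x_i=x\circ\pi_i$ on a finite set $E$, where $x:E\to\Z$, the $\pi_i$ are permutations of $E$, and $ax_1+bx_2=cx_3$. We may assume that $x$ takes a positive value. Put $g_{ij}=\pi_i^{-1}\pi_j$, so that $x_i\circ g_{ij}=x_j$ and $g_{13}=g_{12}g_{23}$. The differences $s_i=x_i-x_3$ satisfy
\begin{equation}\label{eq:drift}
as_1+bs_2=-\delta x_3 .
\end{equation}

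\emph{Step 1: the differences are usually small.} Let $w(m)=m_+^2e^{m/c}$, and let $\Pr_i$ be the probability measure on $E$ proportional to $w\circ x_i$. The normalizing constant does not depend on $i$. All expectations and probabilities below refer to $\Pr_3$, under which $x_3>0$. We say that an event holds \emph{usually} if its probability tends to $1$.

For $i=1,2$ put $t_i=s_i/x_3$ and $r_i=s_i/c$. The ratio
\[
\rho_i=w(x_i)/w(x_3)=(1+t_i)_+^2\,e^{r_i}
\]
satisfies $\EE\rho_i\le1$. Its two factors lie on the same side of $1$, so
\[
\rho_i-1\ge\big((1+t_i)_+^2-1\big)+(e^{r_i}-1)\ge2t_i+r_i+\tfrac13G_i,
\]
where $G_i=\min(t_i^2,1)+\min(r_i^2,1)$. Combining these inequalities with weights $a$ and $b$, and using \eqref{eq:drift}, we get
\[
\tfrac13\EE(aG_1+bG_2)\le2\delta+\delta M/c=o(c).
\]
So $t_i$ and $r_i$ tend to $0$ in probability, and $\rho_i$ tends to $1$ in probability. The total variation distance between $\Pr_i$ and $\Pr_3$ is $1-\EE\min(\rho_i,1)$, which therefore tends to $0$. Since $g_{ij}$ carries $\Pr_j$ to $\Pr_i$, any fixed word in the $g_{ij}$ changes probabilities by $o(1)$.

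\emph{Step 2: their signs usually alternate.} Fix $i<j$ and let $k$ be the third index. Then $x_j\equiv\lambda x_i\pmod{a_k}$, where $\lambda\equiv-a_i/a_j$. Reducing \eqref{eq:conic} modulo $a_k$ gives
\[
\lambda^2+B\lambda+1\equiv0\pmod{a_k},
\]
with $B=15$ if $k=3$ and $B=2$ otherwise. For $e\in E$ put $d_l=(x_i-x_j)(g_{ij}^le)$. Then $d_{l+1}\equiv\lambda d_l$, so $a_k$ divides $d_{l+2}+Bd_{l+1}+d_l$.

Fix $L\geq2$. By Step 1, usually $|d_l|<|a_k|/17$ for $0\le l\le L$. In that event $d_{l+2}+Bd_{l+1}+d_l=0$ for $0\le l\le L-2$. So on $0\le l\le L$ the sequence $(-1)^ld_l$ has the form $\alpha+\beta l$, or the form $\theta^{-l}(\alpha+\beta\theta^{2l})$ with $\theta>1$. Its sign, valued in $\{-1,0,1\}$, is monotone in $l$ and changes at most twice. Put $\sigma_{ij}=\sgn(x_i-x_j)$. Averaging over $l$ and using the end of Step 1, we see that $\sigma_{ij}\circ g_{ij}\ne-\sigma_{ij}$ has probability at most $2/L+o(1)$. As $L$ was arbitrary,
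\begin{equation}\label{eq:flip}
\sigma_{ij}\circ g_{ij}=-\sigma_{ij}\quad\text{usually}.
\end{equation}
In particular $\EE\sigma_{ij}\to0$.

\emph{Step 3: the contradiction.} By \eqref{eq:drift}, at least one of $\sigma_{13},\sigma_{23}$ equals $-1$ whenever $x_3>0$. So $\sigma_{13}+\sigma_{23}\le0$. Its mean tends to $0$, so it usually vanishes. Thus $x_3$ usually lies strictly between $x_1$ and $x_2$, that is,
\[
\sigma_{12}=\sigma_{13}=-\sigma_{23}\ne0 .
\]
By \eqref{eq:flip}, each of $g_{12},g_{23},g_{13}$ usually reverses this common sign. But then $g_{13}=g_{12}g_{23}$ also usually preserves it, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
For integers $u,v$, the triple
\[
a=u^2,\qquad b=17v^2,\qquad c=17uv-a-b
\]
satisfies \eqref{eq:conic}, and $a+b-c=Q(u,v):=2u^2-17uv+34v^2$. Suppose that $\gcd(u,v)=1$ and $17\nmid Q(u,v)$. Then $17\nmid u$, so $\gcd(a,b)=1$, and \eqref{eq:conic} shows that $a,b,c$ are pairwise coprime.

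Choose an integer $k\ge6$ with $17\nmid k$ and $k^2\asymp\delta_0$. Then $\delta=Q(k,1)$ is positive, prime to $17$, and of order $\delta_0$. The hyperbolic substitution
\[
(u,v)\mapsto(169u-544v,\ 32u-103v)
\]
has determinant $1$ and preserves $Q$. Along the orbit of $(k,1)$, the quantity $a+b$ starts at $O(\delta_0)$, tends to infinity, and grows by a bounded factor at each step. Stop when it first exceeds $C'H_0$, where $C'$ is a large absolute constant. Then $c=a+b-\delta\asymp H_0$ and $\delta\le\min(\epsilon,\frac1{16})c$. Since $a,b>c/16$, the triple is admissible, with $H=c$ and $S-2H=\delta$. Now apply Proposition~\ref{pr:conic} and Theorem~\ref{th:upper}.
\end{proof}

\section{From real weights to integer weights}\label{s:poly}

We now prove Theorem~\ref{th:poly}. If $\delta=0$ then $N(a)\le2$, so we return to the setting of Section~\ref{s:upper}. Call a quantity \emph{small} if it is bounded by a power of $S$ with absolute exponent; note that $3\le n\le S$. We regard finitely supported signed measures on $\Lambda$ as elements of the group ring, and write $[x]$ for the unit mass at $x$. The $i$th marginal is then the ring homomorphism $[x]\mapsto t^{x_i}$.

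The plan is to set aside configurations which can later absorb the rounding errors, in the spirit of \cite{RRS06}. They are built from parallelograms, which play a dual role in \cite[\S6]{EH25}.

Let $\gamma_{ij}$ be the greatest common divisor of the $a_k$ with $k\ne i,j$. By admissibility, the $\gamma_{ij}$ for distinct unordered pairs are coprime. Each divides one of $a_1,a_2,a_3$, so $A=\prod_{i<j}\gamma_{ij}$ is at most $S^3$. Put $A_i=\prod_{j\ne i}\gamma_{ij}$ and
\[
\Lambda_0=\{x\in\Lambda:\ A\mid x_1\text{ and }A_i\mid x_i\text{ for all }i\}.
\]
This lattice contains $A\Lambda$ and has index at most $A\prod A_i=A^3$.

\begin{lem}\label{le:gadget}
For each $i$ there is $\kappa_i\in\Z[\Lambda]$, of total variation at most $4n$, whose $i$th marginal is $(1-t)(1-t^{A_i})$ and whose other marginals vanish. There is a small $L$ such that each point of its support is a sum of at most $L$ vectors $\pm u_{jk}$.
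\end{lem}

\begin{proof}
In B\'ezout's identity for any subset of the $a_k$, the coefficients may be taken small: reduce all but one of them modulo the remaining $a_k$. Write $\sum_{k\ne i}c_ka_k=1$ in this way, and put $w_k=c_ku_{ik}$. Since $\gamma_{ik}\mid A_i$, there is also a combination $w_k'$ of the $u_{il}$ with $l\ne i,k$, with small integer coefficients, whose $i$th coordinate is $A_i$. Set
\[
\kappa_i=\sum_{k\ne i}\Big[\sum_{l<k,\ l\ne i}w_l\Big](1-[w_k])(1-[w_k']).
\]
For $j\ne i$, one of $w_k,w_k'$ has $j$th coordinate $0$, so each term has vanishing $j$th marginal. The $i$th marginal telescopes to $(1-t)(1-t^{A_i})$.
\end{proof}

Take $T=4S^2$ and $q=16nLA$, and let $Y$ be given by Lemma~\ref{le:mix}. Let $\phi$ be the density of $q(Y+\sum U_{jk}u_{jk})$, and put $\mu=\phi|_\Lambda$. By Lemma~\ref{le:sample}, $\mu$ is a probability measure which is equidistributed modulo $\Lambda_0$. Its marginals are all equal and vanish for $|m|\ge q(T+S)/2$. They take the constant value $1/(qT)$ on the interval
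\[
I=\{m\in\Z:\ |m|\le q(T-S)/2\}.
\]

\begin{lem}\label{le:points}
\begin{enumerate}
\item For each $i$ and each integer $m$ with $|m|\le q(T+S)/2$, some $z\in\Lambda$ has $z_i=m$ and all other coordinates in $I$.
\item Each coset of $\Lambda_0$ in $\Lambda$ meets $I^n$.
\item Let $\lambda_i(x)$ be the minimum of $\mu(x+w)$ over $w$ in the support of $\kappa_i$. Then $\sum_{x_i=m}\lambda_i(x)\ge1/(2qT)$ for $m\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $z^*\in P$ have $z_i^*=m$ and $z_j^*=-a_im/(S-a_i)$ for $j\ne i$. As $\delta\ge1$,
\[
|z_j^*|\le(1-1/S)|m|\le q(T-S)/2-qS .
\]
Write $z^*-my_i$ as a real combination of the $u_{jk}$ with $j<k$ and $j,k\ne i$, and round the coefficients. This moves each coordinate by at most $S$.

(2) Reducing modulo the vectors $Au_{jk}$ in the same way gives a representative with coordinates at most $AS$ in absolute value.

(3) The variable $qU$ is an equal mixture of $q$ consecutive translates of $U$. So $\phi$ is the average of $q$ consecutive translates, by multiples of $u_{jk}$, of another density of the kind in Lemma~\ref{le:sample}. Thus $\phi(x+u_{jk})-\phi(x)$ is $1/q$ times the difference of two such densities. Their marginal densities are at most $1/(qT)$, because that of $qY_i$ is. By Lemma~\ref{le:sample},
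\[
\sum_{x_i=m}|\mu(x+u_{jk})-\mu(x)|\le\frac{2}{q^2T}\qquad\text{for every }m\in\Z .
\]
For $m\in I$ the triangle inequality now gives $\sum_{x_i=m}\lambda_i(x)\ge(1-8nL/q)/(qT)=1/(2qT)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
Let $|\kappa_i|$ be obtained from $\kappa_i$ by taking absolute values of the coefficients. For $m\in I$, a \emph{block of type $(i,m)$} is a measure $[x]|\kappa_i|$ with $x_i=m$. We also count single points as blocks, of no type. By the definition of $\lambda_i$,
\[
\sum_i\sum_{x:\,x_i\in I}\frac{\lambda_i(x)}{4n^2}\,[x]|\kappa_i|\le\mu .
\]
So $\mu$ is a nonnegative combination of blocks in which each type has total coefficient at least $1/(8n^2qT)$.

Consider the following linear data attached to this combination: the values of the marginals, the masses of the cosets of $\Lambda_0$, and the total coefficient of each type. The number of data is small. By Carath\'eodory's theorem for cones, a nonnegative combination $\sum c_bb$ of a small number of the same blocks has the same data. For a positive integer $D$, put $\nu=\sum\lfloor Dc_b\rfloor b$. The mass lost in rounding is small, uniformly in $D$, and $\nu$ contains at least $D/(8n^2qT)-S^{O(1)}$ blocks of each type.

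We enlarge $\nu$ in three steps. First add points from Lemma~\ref{le:points}(1) until the marginals agree outside $I$. Next add points from Lemma~\ref{le:points}(2) until $\nu$ is equidistributed modulo $\Lambda_0$. Both steps use a small number of points, uniformly in $D$. Finally add the reflection of the result under $x\mapsto-x$.

Let $\nu_i(t)$ now denote the $i$th marginal. The Laurent polynomial $\nu_i-\nu_1$ is supported on $I$ and has small integer coefficients. It vanishes at all $A_i$th roots of unity, since $\nu_i$ and $\nu_1$ are equidistributed modulo $A_i$ and have the same mass. It is invariant under $t\mapsto1/t$, so it vanishes twice at $1$. Hence
\[
\nu_i-\nu_1=(1-t)(1-t^{A_i})\sum_{m\in I}h_{i,m}t^m
\]
with integers $h_{i,m}$ which are small, uniformly in $D$.

Choose $D$ small, but large enough that there are more than $|h_{i,m}|$ blocks of each type $(i,m)$ and that $\nu_1$ has positive mass at $1$. In $|h_{i,m}|$ of the blocks of type $(i,m)$, replace $[x]|\kappa_i|$ by the nonnegative measure $[x](|\kappa_i|-\sgn(h_{i,m})\kappa_i)$. By Lemma~\ref{le:gadget}, every marginal becomes $\nu_1$. We have obtained a multiset of points of $\Lambda$, of small size, whose coordinates are nonzero rearrangements of one another.
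\end{proof}

\section{From local solutions to Euclidean systems}\label{s:local}

We turn to Theorem~\ref{th:hasse}, and discard the notation of the last three sections. A nondegenerate global solution is a nondegenerate local one at every place. So assume that nondegenerate local solutions exist everywhere. The reductions in this section follow \cite[\S\S3--4]{EH25}.

For non-archimedean $v$, the $\mathcal O_v$-span $\Lambda_v$ of the support of the local solution is a lattice, and $A_e\Lambda_v=B_e\Lambda_v$. In particular $A_eV=B_eV$, and we may assume that both equal $W_e$. Fix bases of $V$ and the $W_e$. For almost all $v$, both $A_e$ and $B_e$ map the standard lattice onto the standard lattice. At those places we replace $\Lambda_v$ by the standard lattice.

If $K$ is a function field, these lattices define vector bundles $\mathcal V,\mathcal W_e$ on the associated curve, with surjections $A_e,B_e:\mathcal V\to\mathcal W_e$. Twist by a divisor of large degree. By Serre's theorems, $H^0(\mathcal V)$ then spans $V$, and both maps send it onto $H^0(\mathcal W_e)$. The uniform distribution on the finite group $H^0(\mathcal V)$ is a nondegenerate solution.

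If $K$ is a number field, the $\Lambda_v$ define a lattice $\Lambda\subset V$ with $A_e\Lambda=B_e\Lambda$. From now on we regard all spaces as vector spaces over $\Q$. Multiply each archimedean solution by an independent uniform scalar of absolute value $1$, and take these solutions independent of one another. This gives a solution $X$ in $V_\R=V\otimes_\Q\R$ for which the form $Q(\ell)=\EE\,\ell(X)^2$ on $V_\R^*$ is positive definite. It satisfies $Q\circ A_e^*=Q\circ B_e^*$. These are rational linear conditions on $Q$, so some rational positive definite form satisfies them too. Use it to identify $V^*$ with $V$.

The rule $A_e^*\eta\mapsto B_e^*\eta$ now defines an isometry $T:(\ker A_e)^\perp\to(\ker B_e)^\perp$, and $A_eA_e^*=B_eB_e^*$. If $\pi,\pi'$ are the orthogonal projections onto the source and target of $T$, then
\[
A_e=B_eT\pi,\qquad B_e=B_e\pi' .
\]
As $B_e$ is injective on the target, $T\pi\Lambda=\pi'\Lambda$, and the equation $A_eX\eqd B_eX$ becomes $T\pi X\eqd\pi'X$. This leads to the following definition.

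\begin{defn}
A \emph{Euclidean system} consists of a finite-dimensional $\Q$-vector space $V$ with a rational inner product, a full lattice $\Lambda\subset V$, and a finite set of isometries $T:U_T\to U_T'$ between subspaces, closed under inversion. Write $\pi_T,\pi_T'$ for the orthogonal projections onto $U_T,U_T'$. A coset $\Omega$ of $\Lambda$ in $V$ is \emph{compatible} if $T\pi_T\Omega=\pi'_T\Omega$ for all $T$. We require $\Lambda$ itself to be compatible. The \emph{depth} is the largest $\dim U_T$, or $0$ if there are no isometries.
\end{defn}

A \emph{measure} is now an element $\mu=\sum\mu(x)[x]$ of $\R[V]$, with Fourier transform $\hat\mu(\xi)=\sum\mu(x)e^{i\langle x,\xi\rangle}$. It is \emph{balanced} if its images under $T\pi_T$ and $\pi_T'$ agree for all $T$. Equivalently,
\[
\hat\mu(T\xi)=\hat\mu(\xi)\qquad(\xi\in U_T\otimes\R).
\]
The balanced measures form a subring. It is stable under the dilations $\mu\mapsto\mu^{(m)}$ given by $[x]\mapsto[mx]$, for $m\in\Z$.

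\begin{prop}\label{pr:main}
In every Euclidean system the following hold.
\begin{enumerate}
\item The ring $R=\R[\Lambda]$ is a finitely generated module over its subring $R_0$ of balanced elements.
\item For each compatible $\Omega$ there is a constant $C$ with this property: for each $x\in\Omega$ there is a balanced measure $\mu\ge[x]$ on $\Omega$, of mass at most $C$, supported in the ball of radius $C(1+|x|)$.
\end{enumerate}
\end{prop}

Theorem~\ref{th:hasse} follows by applying (2) to the vectors of a basis of $\Lambda$, adding the resulting measures, and normalizing.

\section{Proof of Theorem~\ref{th:hasse}}\label{s:hasse}

It remains to prove Proposition~\ref{pr:main}, which we do by induction on the depth. In depth $0$ every measure is balanced and there is nothing to prove. Fix a system of positive depth, and assume the proposition for all systems of smaller depth, in any dimension.

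We will construct a balanced signed measure very close to a Gaussian, and then move its negative part toward the origin, where the Gaussian outweighs it. The moving is done one direction at a time. For another positivity problem decided direction by direction, see \cite{EMT03}.

\subsection{The system seen from a direction}
Fix a unit vector $\omega\in V_\R$, and let $Z\subset V$ be the smallest subspace with $\omega\in Z_\R$. Let $\Sigma$ be the smallest set of isometric embeddings $Z\to V$ which contains the inclusion $\iota$, and which contains $T\sigma$ whenever $\sigma\in\Sigma$ and $\sigma Z\subset U_T$. In that situation the adjoints satisfy
\begin{equation}\label{eq:adjoint}
\sigma^*=\sigma^*\pi_T,\qquad(T\sigma)^*=\sigma^*T^{-1}\pi_T' .
\end{equation}
It follows that $\sigma^*\Omega=\iota^*\Omega$ for all $\sigma\in\Sigma$ and all compatible $\Omega$. In particular each $\sigma^*$ is a map of norm $1$ from $\Lambda$ to the fixed lattice $\iota^*\Lambda$, so $\Sigma$ is finite. Let $\Lambda_Z$ be the lattice of $z\in Z$ with $\sigma z\in\Lambda$ for all $\sigma$.

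Define the \emph{link} to be the orthogonal sum
\[
V'=\bigoplus_{\sigma\in\Sigma}(\sigma Z)^\perp,\qquad\text{with lattice}\qquad\Lambda'=\bigoplus_{\sigma\in\Sigma}\Lambda\cap(\sigma Z)^\perp .
\]
It has one isometry for each pair $(T,\sigma)$ with $\sigma Z\subset U_T$. This is the restriction of $T$ to $U_T\cap(\sigma Z)^\perp$, viewed as going from the summand $\sigma$ to the summand $T\sigma$. For $\Omega$ compatible and $z\in\iota^*\Omega$, the set
\[
\Omega_z=\{(y_\sigma)\in V':\ \sigma z+y_\sigma\in\Omega\text{ for all }\sigma\}
\]
is a coset of $\Lambda'$. By \eqref{eq:adjoint},
\[
T\pi_T\{x\in\Omega:\sigma^*x=z\}=\pi'_T\{x\in\Omega:(T\sigma)^*x=z\}.
\]
Subtracting $T\sigma z$ from both sides shows that $\Omega_z$ is compatible. The case $\Omega=\Lambda$, $z=0$ shows that the link is a Euclidean system, and its depth is smaller than that of $V$. For fixed $\Omega$ only finitely many cosets $\Omega_z$ occur, since $\Omega_z$ depends only on $z$ modulo $\Lambda_Z$.

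Call a family $(\nu_\sigma)_{\sigma\in\Sigma}$ of measures on $V$ \emph{coherent} if $\hat\nu_{T\sigma}(T\xi)=\hat\nu_\sigma(\xi)$ whenever $\sigma Z\subset U_T$ and $\xi\in U_T\otimes\R$. Coherent families are closed under sums, products and dilations. We need two examples. One is $([\sigma z])_\sigma$, for $z\in Z$. The other is the family of images $\nu_\sigma$, in the summands $(\sigma Z)^\perp\subset V$, of a balanced measure $\nu$ on $V'$.

\begin{lem}\label{le:kappa}
There are $\kappa_\sigma\in R$ such that $\kappa_\sigma-1$ is supported on $\{w:\langle w,\sigma\omega\rangle<0\}$, and such that $\sum_\sigma\nu_\sigma\kappa_\sigma^{(m)}$ is balanced for every coherent family $(\nu_\sigma)$ and every $m\ge1$.
\end{lem}

\begin{proof}
We find a coherent family $(\kappa_\sigma)$, with the stated supports, such that $\hat\kappa_\sigma$ vanishes on $U_T\otimes\R$ whenever $\sigma Z\not\subset U_T$. This suffices, because $\sigma\mapsto T\sigma$ is a bijection from $\{\sigma:\sigma Z\subset U_T\}$ to $\{\sigma:\sigma Z\subset U'_T\}$. By taking products, it is enough to arrange the vanishing for a single pair $(\tau,T)$ with $\tau Z\not\subset U_T$.

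By minimality of $Z$ we have $\tau\omega\notin U_T\otimes\R$. So some $w\in U_T^\perp$ has $\langle w,\tau\omega\rangle<0$. After scaling, $w=\tau z+y$ with $z\in\Lambda_Z$ and $y\in\Lambda\cap(\tau Z)^\perp$, and then $\langle z,\omega\rangle<0$. View $y$ as an element of $\Lambda'$ lying in the summand $\tau$. By part (1) for the link, $[y]$ is integral over the balanced subring. So there are balanced $c_j\in\R[\Lambda']$ with $c_0=1$ and $\sum_{j=0}^kc_j[-jy]=0$. Put
\[
\kappa_\sigma=\sum_{j=0}^k(c_j)_\sigma\,[j\sigma z].
\]
This family is coherent, and its $j$th term is supported where $\langle\,\cdot\,,\sigma\omega\rangle=j\langle z,\omega\rangle$. For $\xi\in U_T\otimes\R$ we have $\langle\tau z,\xi\rangle=-\langle y,\xi\rangle$, so $\hat\kappa_\tau(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:main}(1)]
As $R$ is a finitely generated $\R$-algebra, it suffices to show that $R$ is integral over $R_0$. If it is not, some valuation $\mathrm{val}$ of its fraction field is nonnegative on $R_0$ but not on $R$ \cite[Corollary 5.22]{AM69}. It is trivial on $\R^\times$, so the values $\mathrm{val}[x]$, for $x\in\Lambda$, form a nonzero finitely generated ordered group. The quotient of this group by its largest proper convex subgroup embeds in $\R$ as an ordered group. Hence there is a unit vector $\omega$ such that $\langle x,\omega\rangle>0$ implies $\mathrm{val}[x]<0$.

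Apply the constructions above to $\omega$. If $\sigma\ne\iota$, then $\sigma\omega\ne\omega$ by minimality of $Z$, and so $\langle\sigma\omega,\omega\rangle<1$. Choose $z\in\Lambda_Z$ so close in direction to $\omega$ that $\langle z,\omega\rangle$ is positive and exceeds $\langle\sigma z,\omega\rangle$ for all $\sigma\ne\iota$. By Lemma~\ref{le:kappa}, $g=\sum_\sigma[m\sigma z]\kappa_\sigma$ lies in $R_0$. For large $m$, the point $mz$ is the unique maximizer of $\langle\,\cdot\,,\omega\rangle$ on the support of $g$. So $\mathrm{val}(g)=\mathrm{val}[mz]<0$, a contradiction.
\end{proof}

By the Artin--Tate lemma \cite[Proposition 7.8]{AM69}, it follows that $R_0$ is a finitely generated $\R$-algebra, and hence noetherian.

\subsection{Moving negative mass toward the origin}

\begin{lem}\label{le:descent}
Let $\Omega$ be compatible. There are a finite set $\Omega^\circ\subset\Omega$ and a constant $C_1$ with the following property. For each $x\in\Omega$ there is a balanced measure $\beta_x$ on $\Omega$ with $\beta_x\ge[x]-\gamma_x$, where $\gamma_x\ge0$ is supported on $\Omega^\circ$ and has mass $O((1+|x|)^{C_1})$.
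\end{lem}

\begin{proof}
We claim that for some $\rho<1$ and all sufficiently large $x\in\Omega$, there is a balanced $\beta\ge[x]-\gamma$ on $\Omega$, where $\gamma\ge0$ has bounded mass and is supported in the ball of radius $\rho|x|$. Given the claim, let $\Omega^\circ$ be the set of the remaining $x$, for which we take $\beta_x=0$. For large $x$, apply the claim to $x$, then to each point of the support of $\gamma$ outside $\Omega^\circ$, and so on. This ends after $O(\log|x|)$ rounds. Each round multiplies the mass by at most a constant, so the lemma follows.

By compactness of the sphere, it suffices to prove the claim when $x/|x|$ is within $\eta$ of a given $\omega$, where $\eta>0$ may depend on $\omega$. Put $t=|x|$ and $z=\iota^*x$. Then $|z-t\omega|\le\eta t$ and $|x-z|\le\eta t$. Since there are finitely many cosets $\Omega_z$, there is a point of $\Omega_z$ whose $\iota$-component is $x-z$ and whose other components are $O(1)$. Part (2) for the link gives a balanced $\nu\ge0$ on $\Omega_z$ with $\nu_\iota\ge[x-z]$, of mass $O(1)$, supported in a ball of radius $O(1+\eta t)$. These constants do not depend on $\eta$. With $m=\lfloor\epsilon t\rfloor$, put
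\[
\beta=\sum_\sigma[\sigma z]\,\nu_\sigma\,\kappa_\sigma^{(m)} .
\]
This is a balanced measure on $\Omega$ of bounded total variation. The constant terms of the $\kappa_\sigma$ contribute at least $[x]$. All other terms are supported at points
\[
t(\sigma\omega+\epsilon w)+O(1+\eta t),
\]
where $(\sigma,w)$ runs over a finite set and $\langle w,\sigma\omega\rangle<0$. Choose $\epsilon>0$ so that all $|\sigma\omega+\epsilon w|<1$. Then take $\eta$ small and $t$ large.
\end{proof}

\subsection{Balanced measures close to a Gaussian}
A \emph{quasi-polynomial} on a coset $\Omega$ of $\Lambda$ is a real function $F$ which, for some $q$, is given by a polynomial on each coset of $q\Lambda$. Let $\bar F$ be the average of these polynomials, a polynomial on $V_\R$.

\begin{lem}\label{le:moments}
Let $\Omega$ be compatible, and let $G$ be either $0$ or a standard Gaussian vector in $V_\R$. Given finitely many quasi-polynomials $F$ on $\Omega$, there is a balanced signed measure $h$ on $\Omega$ with $\sum h(x)F(x)=\EE\bar F(G)$ for each of them.
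\end{lem}

\begin{proof}
Regard functions as linear functionals on measures. By linear algebra, it suffices to show that $\EE\bar F(G)=0$ for every quasi-polynomial $F$ which kills all balanced measures on $\Omega$.

Let $J_q\subset R$ be the ideal generated by the $[qx]-1$, for $x\in\Lambda$. A function on $\Omega$ is a quasi-polynomial exactly when it kills $J_q^k\,\R[\Omega]$ for some $q,k$. The same holds on $\pi_T\Omega$, where $R$ acts through $\pi_T$. Fix such $q,k$ for $F$, and put $\mathfrak a=R_0\cap J_q$. By part (1), $R/\mathfrak aR$ is finite-dimensional, so the zero set $\mathcal Z_q\subset\Hom(\Lambda,\C^\times)$ of $\mathfrak a$ is finite. As $\mathfrak a$ is stable under dilation by $2$, the set $\mathcal Z_q$ is stable under squaring. It therefore consists of characters of finite order. By the Nullstellensatz, $\mathfrak aR$ contains a power of some $J_{q'}$.

Let $\mathcal M=\R[\Omega]$ and $\mathcal N=\bigoplus_T\R[\pi_T\Omega]$. Both are finitely generated over $R_0$. The map
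\[
\partial:\mathcal M\to\mathcal N,\qquad[x]\mapsto\big([\pi_Tx]-[T^{-1}\pi_T'x]\big)_T
\]
is $R_0$-linear, and its kernel is the space of balanced measures. So $F$ induces a functional on $\partial\mathcal M$ which kills $\mathfrak a^k\partial\mathcal M$. By the Artin--Rees lemma \cite[Corollary 10.10]{AM69}, $\partial\mathcal M\cap\mathfrak a^l\mathcal N\subset\mathfrak a^k\partial\mathcal M$ for some $l$. So the functional extends to one on $\mathcal N$ which kills $\mathfrak a^l\mathcal N$. By the previous paragraph its components $F_T$ are quasi-polynomials, and
\[
F=\sum_T\big(F_T\circ\pi_T-F_T\circ T^{-1}\pi_T'\big).
\]
Both $\pi_T$ and $T^{-1}\pi_T'$ map $\Lambda$ onto $\pi_T\Lambda$ and $\Omega$ onto $\pi_T\Omega$. So they respect averages over residue classes, and the same identity holds for $\bar F$ and the $\bar F_T$. Since $\pi_TG\eqd T^{-1}\pi_T'G$, we get $\EE\bar F(G)=0$.
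\end{proof}

\begin{lem}\label{le:gauss}
Let $\Omega$ be compatible, $r=\dim V$ and $k\ge3$. There are balanced signed measures $\mu_m$ on $\Omega$, supported in balls of radius $O(m)$ about the origin, and a constant $c>0$, such that uniformly for $x\in\Omega$
\[
\mu_m(x)=c\,m^{-r/2}e^{-|x|^2/2m}+O(m^{1-k/2}).
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{le:moments} to the monomials of degree less than $k$. We get a balanced $h$ on $\Omega$ and an $f_0\in R_0$ with
\[
\hat h(\xi)=1+O(|\xi|^k),\qquad\hat f_0(\xi)=e^{-|\xi|^2/2}+O(|\xi|^k).
\]
The set $\mathcal Z_1$ from the preceding proof is a finite set of torsion points of the torus $V_\R/2\pi\Lambda^*$. By including the real and imaginary parts of these characters among our quasi-polynomials, we may also make $\hat f_0$ vanish on $\mathcal Z_1\smallsetminus\{0\}$. Then $|\hat f_0|<1$ on a neighborhood of $\mathcal Z_1$, except at $0$.

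Let $g_1,\dots,g_s$ generate the ideal $R_0\cap J_1$ of $R_0$, and put $u=1-\epsilon\big(\sum g_jg_j^{(-1)}\big)^k\in R_0$. For small $\epsilon>0$, the function $\hat u=1-\epsilon(\sum|\hat g_j|^2)^k$ takes values in $[0,1]$. It equals $1$ only on $\mathcal Z_1$, and it is $1+O(|\xi|^k)$ near $0$. So for large $l$, the element $f=f_0u^l$ has the same expansion at $0$ as $f_0$, and $|\hat f|<1$ at every other point of the torus.

Put $\mu_m=hf^m$. Let $D$ be a fundamental parallelepiped for $2\pi\Lambda^*$ centered at $0$. On $D$ we have $|\hat f(\xi)|\le e^{-c'|\xi|^2}$ for some $0<c'\le\frac12$, and hence
\[
\big|\hat\mu_m(\xi)-e^{-m|\xi|^2/2}\big|=O\big(m|\xi|^ke^{-c'(m-1)|\xi|^2}\big)=O(m^{1-k/2}).
\]
Fourier inversion over $D$ gives the result, since the Gaussian integral outside $D$ is exponentially small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:main}(2)]
Let $\Omega$ be compatible. Take $\Omega^\circ$ and $C_1$ from Lemma~\ref{le:descent}, and apply Lemma~\ref{le:gauss} with $k>2+3r+2C_1$. The measure $\mu_m$ is negative at $O(m^r)$ points, all of norm $O(m)$, and its values there are $O(m^{1-k/2})$. Consider the balanced measure
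\[
\mu_m+\sum_{x:\,\mu_m(x)<0}|\mu_m(x)|\,\beta_x .
\]
It is at least the positive part of $\mu_m$, minus a measure on $\Omega^\circ$ of mass
\[
O(m^{r+1-k/2+C_1})=o(m^{-r/2}).
\]
On any fixed finite set, $\mu_m\ge\frac c2m^{-r/2}$ for large $m$. So for large $m$ our measure is nonnegative, and it is positive on any prescribed finite subset of $\Omega$.

It remains to obtain the uniform bounds. Fix $x_0\in\Omega$ and a basis $b_1,\dots,b_r$ of $\Lambda$. By what we have just shown, there are balanced measures $\mu\ge[x_0]$ on $\Omega$ and $\nu\ge\sum[b_j]$ on $\Lambda$. For $x=x_0+\sum n_jb_j$, the product $\mu\,\nu^{(n_1)}\cdots\nu^{(n_r)}$ is a balanced measure on $\Omega$ which is at least $[x]$. Its mass does not depend on $x$, and its support has radius $O(1+|x|)$. This completes the induction, and with it the proof of Theorem~\ref{th:hasse}.
\end{proof}

\begin{thebibliography}{EMT03}

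\bibitem[AM69]{AM69} M. F. Atiyah and I. G. Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem[BHR93]{BHR93} C. de Boor, K. H\"ollig and S. Riemenschneider, \emph{Box Splines}, Springer, 1993.

\bibitem[EH25]{EH25} J. S. Ellenberg and W. Hardt, \emph{Smyth's conjecture and a non-deterministic Hasse principle}, arXiv:2503.15833.

\bibitem[EMT03]{EMT03} M. Einsiedler, R. Mouat and S. Tuncel, \emph{When does a submodule of $(\R[x_1,\dots,x_k])^n$ contain a positive element?}, Monatsh. Math. \textbf{140} (2003), 267--283.

\bibitem[HY22]{HY22} W. Hardt and J. Yin, \emph{Linear relations among Galois conjugates over $\F_q(t)$}, Res. Number Theory \textbf{8} (2022); arXiv:2103.10612.

\bibitem[RRS06]{RRS06} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, \emph{A Dirac-type theorem for $3$-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 229--251.

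\bibitem[Smy86]{Smy86} C. J. Smyth, \emph{Additive and multiplicative relations connecting conjugate algebraic numbers}, J. Number Theory \textbf{23} (1986), 243--254.

\bibitem[WW16]{WW16} B. Wang and R. Wang, \emph{Joint mixability}, Math. Oper. Res. \textbf{41} (2016), 808--826.

\end{thebibliography}

\end{document}
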